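# A short proof of the Pansu–Rumin theorem on the $\ell^{q,p}$ cohomology of Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the vanishing and non-vanishing theorem of Pansu and Rumin, including the critical exponent. Primitives come from an explicit formula, obtained by averaging Cartan's homotopy formula over right translations at all scales. No Laplacian, pseudodifferential operator or singular integral is used. The proof works for every positively graded group.

## 1. Introduction

A *graded group* is a simply connected Lie group $G$ whose Lie algebra has a decomposition $\mathfrak g=\bigoplus_{i\ge1}\mathfrak g_i$, indexed by integers, with $[\mathfrak g_i,\mathfrak g_j]\subset\mathfrak g_{i+j}$. It is a *Carnot group* if $\mathfrak g_1$ generates $\mathfrak g$. Put $n=\dim G$ and $Q=\sum_i i\dim\mathfrak g_i$.

The dilation $\delta_t$ is the automorphism that acts on $\mathfrak g_i$ by $t^i$. An element $\theta\in\Lambda\mathfrak g^*$ has *weight* $w$ if $\delta_t^*\theta=t^w\theta$. Weights are integers in $[0,Q]$, and they grade the Lie algebra cohomology. Let $w_{\min}(j)$ and $w_{\max}(j)$ be the least and greatest weights in $H^j(\mathfrak g)$. This space is nonzero for $0\le j\le n$ [Di].

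For a simplicial complex $T$ with coboundary $\partial$, set
$$
\ell^{q,p}H^k(T)=\frac{\ell^pC^k(T)\cap\ker\partial}{\ell^pC^k(T)\cap\partial\,\ell^qC^{k-1}(T)} .
$$
Give $G$ a left-invariant Riemannian metric. Call $T$ *admissible* if it has bounded vertex degrees, is quasi-isometric to $G$, and has uniformly vanishing cohomology. The last condition means that for each $r$ there is $r'$ such that every restriction map $\tilde H^*(B(x,r');\mathbb R)\to\tilde H^*(B(x,r);\mathbb R)$ is zero. As in [PR], $\ell^{q,p}H^k(G)$ is defined to be $\ell^{q,p}H^k(T)$ for an admissible $T$. For $p\le q$ the choice of $T$ does not matter [Pa, §§5–6].

**Theorem.** *Let $G$ be a graded group, $1\le k\le n$ and $p,q\in[1,\infty]$. Put*
$$
s=Q\Big(\frac1p-\frac1q\Big),\qquad \mu=w_{\max}(k)-w_{\min}(k-1),\qquad \nu=\max\{1,\ w_{\min}(k)-w_{\max}(k-1)\}.
$$

*(i) If $s>\mu$, or if $s=\mu$ and $p,q\in(1,\infty)$, then $\ell^{q,p}H^k(G)=0$.*

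*(ii) If $s<\nu$, then $\ell^{q,p}H^k(G)\ne0$.*

### Previous results

Pansu and Rumin [PR, Theorem 1.1] proved (i) for Carnot groups with $p,q\in(1,\infty)$, and (ii) for Carnot groups. They also extended non-vanishing to homogeneous groups.

Their proof of (i) conjugates the Rumin complex by fractional powers of the sub-Laplacian. It inverts the resulting Laplacian using Rockland's criterion and the pseudodifferential calculus of [CGGP], following [R1, R2]. It then needs $L^p$ bounds for singular integrals, comparisons of Sobolev scales, and a density theorem for Schwartz functions with vanishing moments. Their proof of (ii) uses homogeneous forms, a duality pairing on a sphere and an analyticity argument.

I know of no other proof for general Carnot groups. Work on Heisenberg groups [BFP] and on the Cartan group [BR] also relies on hypoelliptic Laplacians. For these groups there are further results at the critical exponent with $p=1$ [PT, BR], which are not treated here.

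### What is new

The contribution is the proof. Part (i) follows from the explicit primitive (6) and one pointwise estimate. Part (ii) follows by summing dilates of one compactly supported form. Apart from calculus and the local Sobolev embedding, the only analytic input is the Hardy–Littlewood maximal theorem, and it is needed only when $s=\mu$. No result of [PR], [R1] or [R2] is assumed.

The proof also gives two extensions of the vanishing statement of [PR]. It allows any positive grading, which improves the range for the Engel group (§6). It also allows $p=1$ or $q=\infty$ when $s>\mu$.

Several ideas are borrowed.

- Lemma 1 is Weil's double complex argument [We], used for the same purpose in [Pa, PR].
- The projection in Lemma 2 is Rumin's [R1]. We prove the few properties that we need.
- Averaging homotopy formulas goes back to de Rham's regularization; see also [IL]. Integrating over all scales is in the spirit of Calderón's reproducing formula (compare [CFS]) and of Young's multiscale fillings [Yo].
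- The critical exponent is handled by Hedberg's argument [He].
- The proof of (ii) is a lacunary variant of the scaling argument in [PR].

### Notation

Fix a basis $X_1,\dots,X_n$ of left-invariant vector fields, each in some $\mathfrak g_i$, with dual basis $\theta^1,\dots,\theta^n$. In this frame, differential forms are smooth functions $G\to\Lambda\mathfrak g^*$. A word $X^I=X_{i_1}\cdots X_{i_m}$, possibly empty, acts on their coefficients. We write $|I|$ for the sum of the weights of its letters. An *invariant differential operator* is a matrix of linear combinations of words. Such operators preserve
$$
\Omega_p=\{\text{smooth forms }\omega:\ X^I\omega\in L^p(G)\text{ for all }I\}.
$$
We write $\omega_w$ for the component of $\omega$ of weight $w$, so that
$$
(\delta_t^*\omega)_w=t^w\,\omega_w\circ\delta_t. \tag{1}
$$
For an operator $A$ on forms, $A_{vw}$ is its block from weight $w$ to weight $v$.

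Let $K\subset G$ be the cube $(-1,1)^n$ in exponential coordinates. Normalize Haar measure so that $K$ has measure $1$. This measure is bi-invariant, and $\delta_t$ multiplies volumes by $t^Q$.

## 2. From cochains to forms

**Lemma 1.** *Let $1\le p\le q\le\infty$. Then $\Omega_p\subset\Omega_q$, and $\ell^{q,p}H^k(G)=0$ if and only if every closed $k$-form in $\Omega_p$ has a primitive in $\Omega_q$.*

*Proof.* Choose $\varepsilon>0$ such that balls of radius $\varepsilon$ are geodesically convex and the injectivity radius exceeds $3\varepsilon$. Let $(x_i)$ be a maximal $\varepsilon/2$-separated set, and let $T$ be the nerve of the cover $U_i=B(x_i,\varepsilon)$.

By a volume count, the balls $B(x_i,2\varepsilon)$ have bounded overlap and $T$ has bounded degrees. The map $i\mapsto x_i$ is a quasi-isometry. By the nerve theorem, the subcomplex spanned by a set of vertices has the cohomology of the union of the corresponding $U_i$, compatibly with inclusions. Since $G$ is homogeneous and diffeomorphic to $\mathbb R^n$, each ball of radius $r$ contracts inside a concentric ball whose radius depends only on $r$. Hence $T$ is admissible.

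For a simplex $\sigma$, put $U_\sigma=\bigcap_{i\in\sigma}U_i$. Let $\|\phi\|_{m,\sigma}$ be the supremum of $|X^I\phi|$ over $U_\sigma$ and over words of length at most $m$. Let $E_p^{j,l}$ be the space of alternating families $(\phi_\sigma)$, indexed by $j$-simplices, where $\phi_\sigma$ is a smooth $l$-form on $U_\sigma$ and
$$
(\|\phi_\sigma\|_{m,\sigma})_\sigma\in\ell^p\quad\text{for every }m.
$$
This is a double complex under $d$ and the Čech coboundary.

A form on $G$ lies in $\Omega_p$ if and only if its family of restrictions lies in $E_p^{0,*}$. Here "if" is immediate. "Only if" follows from bounded overlap and the Sobolev embedding on the pairs $U_i\subset B(x_i,2\varepsilon)$, which are left translates of one pair. In particular $\Omega_p\subset\Omega_q$.

The rows $0\to\Omega_p^l\to E_p^{0,l}\to E_p^{1,l}\to\cdots$ are exact. Indeed, translating one bump function and dividing by the sum gives a partition of unity $(\chi_i)$, subordinate to $(U_i)$, with $\sup_i\|X^I\chi_i\|_\infty<\infty$ for each $I$. The usual contraction $\phi\mapsto(\sum_i\chi_i\phi_{i\sigma})_\sigma$ therefore preserves our spaces.

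The columns $0\to\ell^pC^j(T)\to E_p^{j,0}\to E_p^{j,1}\to\cdots$ are exact too. Indeed, $U_\sigma$ is star-shaped in normal coordinates centred at any of its points, and these charts can be taken to be left translates of one chart. So the Poincaré homotopy, given on $l$-forms by $\int_0^1u^{l-1}\iota_x\phi(ux)\,du$, is bounded for each norm $\|\cdot\|_{m,\sigma}$, uniformly in $\sigma$.

When the augmented rows and columns of a first-quadrant double complex are exact, both augmentations induce isomorphisms onto the total cohomology [BT, §8]. Thus $H^k(\Omega_p)\cong H^k(\ell^pC^*(T))$, compatibly with the inclusions for $p\le q$. Finally, $\ell^{q,p}H^k(T)$ is the image of $H^k(\ell^pC^*(T))$ in $H^k(\ell^qC^*(T))$. ∎

## 3. Rumin's projection

**Lemma 2.** *There are invariant differential operators $\Pi$ and $R$, of degrees $0$ and $-1$, with the following properties.*

*(a) $1-\Pi=dR+Rd$ and $\Pi^2=\Pi$. The operator $\Pi$ commutes with $d$ and with every $\delta_t^*$.*

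*(b) On $j$-forms, $\Pi_{vw}=0$ unless $v\ge w_{\min}(j)$ and $w\le w_{\max}(j)$.*

*(c) On $(k-1)$-forms, $D=d\Pi=\Pi d$ is nonzero, and $D_{vw}=0$ unless $v-w\ge\nu$.*

*Moreover $w_{\min}(k)>w_{\min}(k-1)$. In particular $\mu\ge1$.*

*Proof.* Write $d=d_0+d_+$. The Lie algebra differential $d_0$ acts pointwise and preserves weight, while $d_+=\sum_i\theta^i\wedge X_i$ strictly raises weight. Choose a splitting, compatible with degree and weight,
$$
\Lambda\mathfrak g^*=\operatorname{im}d_0\oplus\mathcal H\oplus\mathcal C,\qquad \ker d_0=\operatorname{im}d_0\oplus\mathcal H .
$$
Let $h$ be the inverse of $d_0:\mathcal C\to\operatorname{im}d_0$, extended by zero on $\mathcal H\oplus\mathcal C$. Then $h^2=0$ and $hd_0h=h$. Also $\pi=1-d_0h-hd_0$ is the projection onto $\mathcal H\cong H^*(\mathfrak g)$. Define
$$
P=1-dh-hd,\qquad \Pi=P^{Q+1},\qquad R=h(1+P+\dots+P^Q).
$$

(a) The operator $P$ commutes with $d$ and $\delta_t^*$. Hence so does $\Pi$, and $1-\Pi=dR+Rd$. Next, $hP=(-hd_+)h$. So $h\Pi=(-hd_+)^{Q+1}h=0$, because weights lie in $[0,Q]$. It follows that $P\Pi=\Pi-dh\Pi-h\Pi d=\Pi$, and therefore $\Pi^2=\Pi$.

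(b) We have $P=\pi+N$, where $N=-d_+h-hd_+$ strictly raises weight. Since $N^{Q+1}=0$, every nonzero term in the expansion of $(\pi+N)^{Q+1}$ contains a factor $\pi$. No factor lowers weight. So if $\Pi_{vw}\neq0$, some weight of $H^j(\mathfrak g)$ lies in $[w,v]$.

(c) The weight-preserving part of $D$ is $d_0\pi=0$, so $D_{vw}\ne0$ forces $v-w\ge1$. By (b), it also forces $w\le w_{\max}(k-1)$ and $v\ge w_{\min}(k)$. Hence $v-w\ge\nu$.

Now take a nonzero invariant $k$-form $\theta\in\mathcal H$ of weight $w_{\min}(k)$. Since $d\theta=0$ and $h\theta=0$, we have $\Pi\theta=\theta$. Since $G$ is diffeomorphic to $\mathbb R^n$, we have $\theta=d\alpha$ for some smooth $\alpha$. Therefore $\theta=D\alpha=D\Pi\alpha$, and $D\ne0$. All weights of $\Pi\alpha$ are at least $w_{\min}(k-1)$, and $D$ strictly raises weight. So $w_{\min}(k)>w_{\min}(k-1)$. ∎

## 4. Proof of vanishing

Assume the hypothesis of (i). In both cases $p<q$ and $0<\mu<Q/p$.

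### Step 1. A homotopy formula

Let $\rho_g(x)=xg$. Fix $\varphi\in C_c^\infty(K)$ with $\int\varphi=1$. For $g\in G$ let
$$
Z(g)=\frac{d}{du}\Big|_{u=1}g^{-1}\delta_ug\in\mathfrak g,
$$
viewed as a left-invariant vector field. Define operators on forms by
$$
S=\int\varphi(g)\,\rho_g^*\,dg,\qquad L=\int\varphi(g)\,\rho_g^*\,\iota_{Z(g)}\,dg .
$$
For any operator $A$ on forms, put $A_t=\delta_{1/t}^*A\,\delta_t^*$. Then
$$
S_t=\int\varphi(g)\,\rho_{\delta_tg}^*\,dg,\qquad L_t=\int\varphi(g)\,\rho_{\delta_tg}^*\,\iota_{\delta_tZ(g)}\,dg. \tag{2}
$$
On $\mathfrak g$, the map $t^{-1}\delta_t$ is polynomial in $t$. So $S_t$ and $t^{-1}L_t$ extend smoothly to $t=0$, with $S_0=1$.

The flow of a left-invariant field $Z$ is $\rho_{\exp uZ}$, and $\delta_{ut}g=\delta_tg\cdot\delta_t(g^{-1}\delta_ug)$. Differentiating at $u=1$ gives
$$
t\,\partial_t\,\rho_{\delta_tg}^*=\rho_{\delta_tg}^*\,\mathcal L_{\delta_tZ(g)}.
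$$
By Cartan's formula $\mathcal L_Z=d\iota_Z+\iota_Zd$, we get $t\,\partial_tS_t=dL_t+L_td$.

Let $\omega$ be closed. Apply this identity to the closed form $\Pi\omega$, integrate in $t$, and apply $\Pi$. The result is
$$
\Pi S_\tau\Pi\omega-\Pi\omega=d\int_0^\tau\Pi L_t\Pi\omega\,\frac{dt}t . \tag{3}
$$

### Step 2. A pointwise estimate

Let $M_tf(x)=\int_K|f(x\,\delta_tg)|\,dg$ be the mean of $|f|$ over $x\,\delta_tK$. We claim that for all $k$-forms $\omega$, all words $I$ and all $t\ge1$,
$$
|\Pi S_t\Pi\omega|+|X^I\,\Pi L_t\Pi\omega|\le C_I\,t^\mu M_t\omega. \tag{4}
$$

Call $A$ a *kernel operator* if
$$
A\omega(x)=\int a(g)\,\omega(xg)\,dg=\int a(x^{-1}y)\,\omega(y)\,dy
$$
for a smooth matrix function $a$ with compact support in $K$. Both $S$ and $L$ are kernel operators, because $(\rho_g^*\omega)(x)=(\operatorname{Ad}g^{-1})^*\omega(xg)$. If $A$ is a kernel operator, then so is $X_iA$, by differentiating under the second integral. So is $AX_i$, by integrating by parts.

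Hence $A=\Pi S\Pi$ and $A=X^I\Pi L\Pi$ are kernel operators. By Lemma 2(b) and the inequality $w_{\min}(k)>w_{\min}(k-1)$, their blocks $a_{vw}$ on $k$-forms vanish unless $w\le w_{\max}(k)$ and $v\ge w_{\min}(k-1)$. So only blocks with $w-v\le\mu$ occur. By (1),
$$
(A_t\omega)_v(x)=\sum_w t^{w-v}\int_Ka_{vw}(g)\,\omega_w(x\,\delta_tg)\,dg .
$$
Thus $|A_t\omega|\le Ct^\mu M_t\omega$ for $t\ge1$. Since $\Pi S_t\Pi=(\Pi S\Pi)_t$ and $X^I\Pi L_t\Pi=t^{-|I|}(X^I\Pi L\Pi)_t$, this proves (4).

### Step 3. Integrating over scales

We claim that
$$
Jf=\int_1^\infty t^\mu M_tf\,\frac{dt}t\qquad\text{satisfies}\qquad\|Jf\|_q\le C\|f\|_p. \tag{5}
$$
Normalize $\|f\|_p=1$. The inequalities of Minkowski and Hölder give $\|M_tf\|_p\le1$ and $\|M_tf\|_\infty\le t^{-Q/p}$. Hence $\|M_tf\|_q\le t^{-s}$, which proves (5) when $s>\mu$.

Suppose $s=\mu$ and $1<p<q<\infty$. Let $Mf=\sup_{t>0}M_tf$. The maximal theorem on homogeneous groups [FS, Chapter 2] states that $\|Mf\|_p\le C\|f\|_p$ for $p>1$. Splitting the integral at any $\tau>0$ gives
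$$
Jf(x)\le C\big(\tau^\mu Mf(x)+\tau^{\mu-Q/p}\big).
$$
The choice $\tau=Mf(x)^{-p/Q}$ yields $Jf\le C(Mf)^{p/q}$ almost everywhere, and (5) follows.

### Step 4. The primitive

Let $\omega\in\Omega_p$ be a closed $k$-form, and set
$$
\boxed{\ \beta=R\omega-\int_0^\infty\Pi L_t\Pi\omega\,\frac{dt}t\ } \tag{6}
$$

Right translations preserve Haar measure, and $X(f\circ\rho_g)=((\operatorname{Ad}g^{-1})X f)\circ\rho_g$ for $X\in\mathfrak g$. So by (2), the forms $t^{-1}L_t\Pi\omega$, $0<t\le1$, are bounded in every seminorm $\|X^I\cdot\|_p$. Hence the integral over $(0,1]$ lies in $\Omega_p\subset\Omega_q$, as does $R\omega$.

We have $t^\mu M_t\omega\le t^{\mu-Q/p}\|\omega\|_p$ and $\mu<Q/p$. By (4), the integral over $[1,\infty)$ therefore converges uniformly, together with each derivative $X^I$. By (4) and (5), it lies in $\Omega_q$. Thus $\beta\in\Omega_q$.

The same bound shows that $\Pi S_\tau\Pi\omega\to0$ uniformly as $\tau\to\infty$. Passing to the limit in (3) gives
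$$
d\beta=dR\omega+\Pi\omega=\omega.
$$
By Lemma 1, this proves (i). ∎

## 5. Proof of non-vanishing

If $q<p$, then $\ell^q\subset\ell^p$, so a cocycle with no $\ell^p$ primitive has no $\ell^q$ primitive. This case thus follows from the case $q=p$, for any admissible complex. We may assume $p\le q$. Since $s<\nu$, we can choose $\lambda$ with
$$
Q/p<\lambda<Q/q+\nu .
$$

Let $V=\delta_2K\setminus\overline K$. The operator $D$ of Lemma 2(c) is nonzero, local and left-invariant. By translating and cutting off, we find a smooth $(k-1)$-form $\alpha$, compactly supported in $V$, with $\eta=D\alpha\neq0$. Then $d\eta=0$ and $\Pi\eta=\eta$. Let $v$ be the least weight with $\eta_v\ne0$, and put
$$
\omega=\sum_{t\in\{1,2,4,\dots\}}t^{v-\lambda}\,\delta_{1/t}^*\eta .
$$
The terms are supported in the sets $\delta_tV$, which are disjoint and form a locally finite family. So $\omega$ is smooth and closed, and $\Pi\omega=\omega$. By (1) and the choice of $v$, applying $X^I$ to the term of index $t$ gives a form of $L^p$ norm at most $C_I\,t^{Q/p-\lambda}$. These bounds are summable, so $\omega\in\Omega_p$.

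Suppose $\omega=d\beta$ with $\beta\in\Omega_q$. Then $\omega=\Pi\omega=D\beta$. Pulling back by $\delta_t$, for $t\in\{1,2,4,\dots\}$, gives $\eta=D(t^{\lambda-v}\delta_t^*\beta)$ on $V$. By (1) and Lemma 2(c), the component of weight $v$ of this equation is
$$
\eta_v=\sum_{w\le v-\nu}D_{vw}\big(t^{\lambda-v+w}\,\beta_w\circ\delta_t\big)\qquad\text{on }V.
$$
Each function in parentheses has $L^q$ norm at most $t^{\lambda-\nu-Q/q}\|\beta_w\|_q$, which tends to $0$ as $t\to\infty$. The $D_{vw}$ are fixed differential operators, so the right side tends to $0$ as a distribution on $V$. Hence $\eta_v=0$, a contradiction. By Lemma 1, this proves (ii). ∎

## 6. Example: the Engel group

The Engel algebra has nonzero brackets $[X_1,X_2]=X_3$ and $[X_1,X_3]=X_4$. Its Carnot grading gives vanishing in degrees $2$ and $3$ for $1/p-1/q\ge3/7$, with $p,q\in(1,\infty)$ [PR].

Now give $X_i$ weight $i$, a grading used in [PR] for non-vanishing. Then $Q=10$. The space $H^1(\mathfrak g)$ has weights $1$ and $2$. The space $H^2(\mathfrak g)$ is spanned by $\theta^1\wedge\theta^4$ and $\theta^2\wedge\theta^3$, both of weight $5$. The space $H^3(\mathfrak g)$ has weights $8$ and $9$. So $\mu=4$ for $k=2,3$, and the Theorem gives vanishing in both degrees in the larger range $1/p-1/q\ge2/5$, with $p,q\in(1,\infty)$.
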